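\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\RT{\mathrm{RT}}
\def\I{\mathcal I}
\def\uu{\mathbf u}
\def\vv{\mathbf v}
\def\xx{\mathbf x}
\def\tl{\tilde\ell}
\def\tH{\tilde h}

\title{The limit of repetition thresholds\\ of symmetric interval exchange sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence coding a regular exchange of $d$ intervals with the symmetric permutation is rich in palindromes, so its critical exponent is at least~2. In 2025, Dvo\v r\'akov\'a, Klouda, and Pelantov\'a raised the problem of finding the repetition threshold and the asymptotic repetition threshold of this class. We prove that both tend to~2 as $d$ grows. The first is at most $2+O(1/\sqrt{\log d})$ and the second is at most $2+O(d^{-1/3})$.
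\end{abstract}

\section{Introduction}

A \emph{symmetric exchange of $d$ intervals} cuts an interval into $d$ left-closed, right-open pieces and translates them so that their order is reversed. It is \emph{regular} if the orbits of the $d-1$ cutting points are infinite and pairwise disjoint. Recording the pieces visited by an orbit gives a $d$-ary sequence. We write $\I_d$ for the class of sequences obtained in this way from regular symmetric exchanges. The class $\I_2$ consists of Sturmian sequences.

The \emph{exponent} of a non-empty word is its length divided by its least period. The \emph{critical exponent} $E(\uu)$ of a sequence $\uu$ is the supremum of the exponents of its factors. Restricting the supremum to factors of length at least $k$ and letting $k\to\infty$ gives the \emph{asymptotic critical exponent} $E^*(\uu)$, see~\cite{Ca08}. A class $C$ has the \emph{repetition threshold} and the \emph{asymptotic repetition threshold}
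$$\RT(C)=\inf_{\uu\in C}E(\uu)\qquad\text{and}\qquad \RT^*(C)=\inf_{\uu\in C}E^*(\uu).$$

For Sturmian sequences both thresholds equal $\frac{5+\sqrt5}{2}$, see~\cite{CaLu,Va}. For three intervals, Lenz, Mas\'akov\'a, and Pelantov\'a~\cite{LMP} characterized the codings with a finite critical exponent and estimated that exponent. For every $d$, the sequences in $\I_d$ belong to the class $\mathcal C_d$ of $d$-ary sequences rich in palindromes~\cite{BMP,BDGZ}, and a recurrent rich sequence satisfies $E^*(\uu)\geq2$, see~\cite{PS}. Hence
\begin{equation}\label{eq:lower}
2\leq\RT^*(\I_d)\leq\RT(\I_d).
\end{equation}

More is known about the larger class. The value of $\RT(\mathcal C_d)$ was found for $d=2$ in~\cite{CMR}, for $d=3$ in~\cite{CMP}, and for $d=4$ in~\cite{DMP}. Dvo\v r\'akov\'a, Klouda, and Pelantov\'a~\cite{DKP} showed that $\RT^*(\mathcal C_d)=2$, and Dvo\v r\'akov\'a and Pelantov\'a~\cite{DP25} showed that $\RT(\mathcal C_d)\to2$. A natural subclass need not share this limit: the thresholds of episturmian sequences, which are rich too, tend to~3, see~\cite{DP24}.

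The problem of determining the thresholds for codings of interval exchanges, and for the symmetric permutation in particular, is posed at the end of~\cite{DKP}. We solve it in the limit of many intervals.

\begin{theorem}\label{thm:main}
There is a constant $\kappa$ such that, for all sufficiently large $d$,
$$\RT(\I_d)\leq2+\frac{\kappa}{\sqrt{\log d}}\qquad\text{and}\qquad\RT^*(\I_d)\leq2+\frac{\kappa}{d^{1/3}}\,.$$
Consequently, $\lim\limits_{d\to\infty}\RT(\I_d)=\lim\limits_{d\to\infty}\RT^*(\I_d)=2$.
\end{theorem}

The closest earlier result is that of~\cite{DP25}, where short repetitions are removed by replacing letters with palindromes of well-chosen lengths over new letters. We also control repetitions through the lengths of palindromes substituted for letters. However, new letters take a sequence out of our class, since they do not raise its factor complexity to the value $(d-1)k+1$ that holds in $\I_d$. The required lengths must therefore be produced by the interval exchange itself, and no large repetition may appear while this is done.

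\medskip

Section~\ref{sec:prelim} recalls two elementary induction steps. Section~\ref{sec:rounds} groups them into rounds and shows that a sequence of rounds defines an element of $\I_d$. Section~\ref{sec:rep} gives conditions on the rounds that keep the exponent close to~2. In Section~\ref{sec:waves} we describe states from which these conditions can be met forever, and in Section~\ref{sec:opening} we reach such a state from letters of length one. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:comments} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $|w|$ for the length of a word $w$, $|w|_a$ for the number of occurrences of a letter $a$ in it, and $\overline w$ for its mirror image. A regular exchange is minimal~\cite{Ke}, so none of its codings is eventually periodic in either direction. Regularity is equivalent to the absence of an orbit leading from a discontinuity of the inverse map to a discontinuity of the map.

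A \emph{scheme} is a pair of non-empty words, called \emph{rows}, in which no letter occurs twice. \emph{Widths} of a scheme are positive numbers assigned to its letters so that both rows have the same total $W$. Each row then divides $(0,W)$ into open intervals. The division points are its \emph{cuts}, and its \emph{flip} reflects each of the intervals in its midpoint.

Applying the two flips alternately and recording the letters used, we get a two-sided \emph{itinerary} for all but countably many points. The mirror image of an itinerary is an itinerary. A \emph{connection} is a finite piece of an orbit that is stopped by a cut in both directions. A cut common to both rows is a connection of length~0. Exchanging the rows, or reversing both of them, changes none of these notions.

Suppose that one row ends with $C$ and the other with $X$, and that $V$ below is non-empty. We use two \emph{moves}. Each produces a new scheme and a morphism expressing the new letters in the old ones:
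$$\begin{array}{lll}
\text{$C$ \emph{passes} $X$:}&(UC,\ VX)\to(UXC,\ V),&X\mapsto CXC;\\[1mm]
\text{$C$ \emph{twists} with $X$:}&(UC,\ VX)\to(UCX,\ V),&X\mapsto CXC,\quad C\mapsto CXCXC.
\end{array}$$
Other letters are fixed. The same moves may be made at the left ends of the rows. In both moves the cut between $V$ and $X$ is \emph{moved} to the new cut between $X$ and $C$.

These moves are forms of the Rauzy induction~\cite{Ra,DaNo}. Related inductions for symmetric exchanges were developed in~\cite{FeZa,DeUl}.

\begin{lemma}\label{lem:move}
Let $\sigma$ be the morphism of a move and $\nu$ widths of the new scheme. Then $\mu(a)=\sum_b|\sigma(b)|_a\,\nu(b)$ are widths of the old scheme, and the old itineraries are the images of the new ones under $\sigma$. An old connection yields a new connection that is no longer, and is shorter if one of its ends is the moved cut.
\end{lemma}

\begin{proof}
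Put $\alpha=\nu(C)$ and $\gamma=\nu(X)$, and place the origin at the left end of the interval of $C$.

For a pass, $C$ occupies $(0,\alpha+2\gamma)$ and $X$ occupies $(\alpha+\gamma,\alpha+2\gamma)$. The flip of $C$ preserves $(\gamma,\alpha+\gamma)$. The flips $C,X,C$ send $x\in(0,\gamma)$ to $\gamma-x$.

For a twist, $C$ occupies $(0,3\alpha+2\gamma)$ and $X$ occupies $(\alpha+\gamma,3\alpha+2\gamma)$. The flips $C,X,C$ send $x\in(0,\alpha+\gamma)$ to $2\alpha+\gamma-x$, which is the reflection of $(\alpha,\alpha+\gamma)$. For $x\in(0,\alpha)$, two more flips $X,C$ lead to $\alpha-x$.

In both cases the new flips describe the first returns to the part lying left of $\alpha+\gamma$, and these returns sweep out the rest. The cut $\alpha+\gamma$ reaches the new cut in one step for a pass and in three steps for a twist, and meets no cut or fixed point on the way. This gives the statement on connections.
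\end{proof}

\section{Rounds and the sequences they generate}\label{sec:rounds}

Fix $n$ and place $n$ \emph{ordinary} letters on a circle. The $n$ points between neighbouring letters are \emph{gaps}. Two further letters $c_+$ and $c_-$ are called \emph{carriers}. The symbol $\beta$ stands for a sign.

\begin{definition}
A \emph{state} consists of an orientation of the circle and a partition into two arcs, the \emph{blocks} $B_+$ and $B_-$. Each block is read along the orientation from its \emph{head} to its \emph{tail}. The scheme of the state is
$$(B_+c_-,\ c_+\overline{B_-}).$$
In addition, every letter $a$ has a \emph{length} $\ell(a)\geq0$, and each block assigns a \emph{height} $h(e)>0$ to every gap $e$ adjacent to its letters. The two gaps between the blocks, called \emph{junctions}, thus have one height in each block. We require the following.
\begin{enumerate}
\item[(S1)] The length of an ordinary letter is the sum of the heights of its two gaps.
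\item[(S2)] In each block, the gap before the head has the least height.
\item[(S3)] The gap before the head of $B_\beta$ is higher in $B_{-\beta}$ than in $B_\beta$ by exactly $\ell(c_\beta)$.
\end{enumerate}
The \emph{slope} of an ordinary letter is the absolute difference of the heights of its gaps.
\end{definition}

Each letter will stand for a palindrome of length $\ell(a)$, and heights will bound common prefixes. In an \emph{initial state}, ordinary letters have length~1, carriers have length~0, and all heights are $\frac12$.

\begin{definition}
A \emph{round} is given by two ordinary letters $r_+,r_-$, the \emph{roots}, and by a \emph{spine} in each of the two closed arcs $A_+,A_-$ joining them. The spine in $A_\beta$ is a list $s_0=r_\beta,s_1,\dots,s_m$ with $m\geq1$. With the convention $s_{-1}=r_{-\beta}$, each $s_{k+1}$ must lie strictly between $s_{k-1}$ and $s_k$. The letter $s_m$ is the \emph{tip}. We require that the tip of $A_\beta$ lies in $B_\beta$, and that each root comes after the tip of the block containing it.
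\end{definition}

From now on, ``between'' refers to the arc $A_\beta$, and we put $s_{m+1}=s_m$. We write $[s_{k-1},s_k]$ for the closed arc with these ends. These arcs decrease with $k$ and contain the tip. The \emph{outer gap} of $s_k$ is its gap outside $[s_{k-1},s_k]$.

Letters outside the spines are \emph{leaves}. Every leaf and every gap of $A_\beta$ lies between $s_{k-1}$ and $s_{k+1}$ for exactly one $k\in\{0,\dots,m\}$, called its \emph{depth}. The \emph{parent} of a leaf of depth $k$ is $s_k$, and the parent of $s_k$ is $s_{k-1}$. This defines two trees joined by the edge $r_+r_-$.

The letters and gaps of a block that precede its tip are \emph{front}, and those following it are \emph{back}. The two tips cut the circle into two \emph{sides}, each formed by the back of one block and the front of the other. We add the tip $s_m$ to the side not containing $s_{m-1}$, and count it as front or back accordingly. A letter and its parent then lie on opposite sides. Since both roots are back letters,
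\begin{equation}\label{eq:front}
\text{the parent and the children of a front letter are back letters of the same block.}
\end{equation}

For a front letter $a$ and a front gap $e$ of $B_\beta$, put
$$\tilde a=c_\beta\,a\,c_\beta,\qquad\tl(a)=\ell(a)+2\ell(c_\beta),\qquad\tH(e)=h(e)+\ell(c_\beta).$$
For back letters and gaps, the tilde changes nothing. By (S3), $\tH$ is well defined at the junctions. The values of $\tH$ at the two gaps of a letter $a$ add up to $\tl(a)$, except at the tip, where they add up to $\ell(s_m)+\ell(c_\beta)$. The outer gap of every spine letter $s_k$ satisfies $\tH\leq\tl(s_k)$.

Let $p_k=\tilde s_0\cdots\tilde s_k$ and $D_k=\tl(s_0)+\cdots+\tl(s_k)$. The \emph{morphism of the round} is given in $A_\beta$ by
$$\varphi:\left\{\begin{array}{rcll}
y&\mapsto&p_k\,\tilde y\,\overline{p_k}&\text{for a leaf $y$ of depth $k$},\\
s_k&\mapsto&p_k\,\tilde s_{k+1}\,\overline{p_k}&\text{for $0\leq k<m$},\\
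s_m&\mapsto&p_{m-1}\,z\,\overline{p_{m-1}},\\
c_{-\beta}&\mapsto&s_0,
\end{array}\right.$$
where $z=s_mc_\beta s_m$ for a back tip and $z=c_\beta s_mc_\beta s_mc_\beta$ for a front tip. All the images are palindromes. With the carriers erased, they are the \emph{excursions}. An excursion ascends from the root to a letter and descends again, except that the excursion of $s_m$ repeats the tip. We call this step $s_ms_m$ the \emph{loop}.

\begin{example}
Let $A_\beta$ read $0,1,2,3,4,5,r_{-\beta}$, with the spine $0,4,2$. The excursions of the letters $0,1,2,3,4,5$ are $040$, $04140$, $042240$, $0423240$, $04240$, $050$.
\end{example}

The \emph{new state}, whose data we mark by a prime, has the blocks $B'_\beta=A_\beta\setminus\{r_{-\beta}\}$ with heads $r_\beta$. The length $\ell'(a)$ is the sum of the lengths of the letters of $\varphi(a)$. A gap of depth $k$ gets the height $h'=\tH+D_k$, and the gap before the head gets $h'=\tH$. Conditions (S1)--(S3) follow directly from these formulas, and so do the next three facts.
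\begin{enumerate}
\item[(N1)] A leaf $y$ of depth $k$ keeps its slope, and $\ell'(y)=2D_k+\tl(y)$.
\item[(N2)] For $k<m$, we have $\ell'(s_k)=D_k+D_{k+1}$, and the slope of $s_k$ grows by at most $\tl(s_k)+\tl(s_{k+1})$. For the tip, $\ell'(s_m)\leq2D_m+\ell(c_\beta)$, and the slope grows by at most $\tl(s_m)+\ell(c_\beta)$.
\item[(N3)] For $1\leq k\leq m$, every letter of $[s_{k-1},s_k]$ has $\ell'\geq2D_{k-1}+\tl(s_k)$.
\end{enumerate}

\begin{lemma}\label{lem:round}
Up to renaming letters, the new scheme is obtained from the old one by moves whose morphisms compose to $\varphi$. Every cut is moved at least once.
\end{lemma}

\begin{proof}
At one end of the scheme, $c_\beta$ faces the head of $B_\beta$. Let $c_\beta$ pass all letters preceding the tip, and then twist with the tip if the tip is front. Do this at both ends. The rows are now the two sides, with the carriers inserted at or next to their ends, and each ordinary letter $a$ stands for $\tilde a$. Regard $c_\beta$ as a child of $s_m$ if there was no twist, and as a child of $s_{m-1}$ otherwise.

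For $k=m,m-1,\dots,0$, let $s_k$ pass all its descendants, not counting the other root and its tree. This is possible, because at that moment $s_k$ ends its row and the descendants form an end segment of the other row. Rename $s_{k+1}$ to $s_k$ for $0\leq k<m$, the carrier $c_\beta$ to $s_m$, and the root $s_0$ to $c_{-\beta}$. Each letter then stands for its image under $\varphi$.

A run of passes reverses the order of the letters passed. By downward induction on $k$, the descendants of $s_k$, after its run, carry the names of the letters of the arc from $s_k$ to $s_{k-1}$. They do so in this order when read towards the end of the row, and $s_{k-1}$ is excluded. For $k=0$ this gives the row $B'_\beta c_{-\beta}$. Finally, the two roots together make $n$ passes, which move $n$ different cuts, and there are only $n$ cuts.
\end{proof}

We consider infinite sequences of rounds numbered $0,1,2,\dots$. Round $t$ acts on the state of \emph{level} $t$ and has the morphism $\varphi_t$. The state of level~0 is initial. Since the image of an ordinary letter contains at least three ordinary letters,
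\begin{equation}\label{eq:growth}
\ell(a)\geq3^t\quad\text{for every ordinary letter $a$ at level $t$.}
\end{equation}
We call the sequence of rounds \emph{complete} if every ordinary letter lies on a spine infinitely often, and if in round~0 the tips are the heads and count as back letters.

\begin{proposition}\label{prop:iet}
For a complete sequence of rounds, the schemes have widths such that the itineraries of level $t$ are the images under $\varphi_t$ of those of level $t+1$. Erasing $c_-$ from an itinerary of level~$0$ gives a coding $\uu$ of a regular symmetric exchange of $n+1$ intervals.
\end{proposition}

\begin{proof}
The formula of Lemma~\ref{lem:move} preserves non-negativity and the equality of the row totals. By compactness, there are non-zero, non-negative vectors $\mu_t$ with equal row totals such that $\mu_t(a)=\sum_b|\varphi_t(b)|_a\,\mu_{t+1}(b)$ for all $t$.

Let $Z_t$ be the set of ordinary letters with $\mu_t>0$. As $\varphi_t(a)$ contains $a$, we have $Z_{t+1}\subseteq Z_t$, so $Z_t$ equals a fixed set $Z$ for large $t$. A root occurs in the images of all letters of one row, hence it lies in $Z_t$. Moreover, $\varphi_t(s_k)$ contains $s_{k+1}$. For large $t$, both spines therefore lie in $Z$. By completeness, $Z$ contains all ordinary letters. The carriers occur in the images of the tips, so every $\mu_t$ is positive, and Lemma~\ref{lem:move} applies.

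By Lemmas~\ref{lem:move} and~\ref{lem:round}, a connection would become shorter in every round. Hence there is none. (This is the usual argument for the Rauzy induction, cf.~\cite{MMY}.)

At level~0, leave the first row on $[0,W)$ and reflect the second one onto $[W,2W)$. The flips, followed by $x\mapsto2W-x$, give a symmetric exchange $T$ with the order of intervals $B_+c_-B_-c_+$ and with the same itineraries. Let $s$ be the head of $B_-$. In round~0 it passes $c_-$, so it is wider than $c_-$. The interval $[W-\eta,W)$ of $c_-$ is thus the right end of the image of the interval of $s$, and $T$ maps it onto $[W,W+\eta)$.

Remove the interval of $c_-$ and close up the hole. The first return map is a symmetric exchange of $n+1$ intervals, and $\uu$ is its coding. Its discontinuities correspond to the $n$ cuts, and those of its inverse to the images of the cuts under $x\mapsto2W-x$. A shortest orbit from the latter to the former would be a connection. The exchange is therefore regular.
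\end{proof}

\section{Repetitions in the sequence $\uu$}\label{sec:rep}

Fix a complete sequence of rounds and itineraries $\xx_t$ with $\xx_t=\varphi_t(\xx_{t+1})$. Erasing both carriers from an itinerary gives its \emph{walk}. A walk consists of excursions taken alternately in the two trees. By \eqref{eq:front}, two carriers are never adjacent in an itinerary.

Let $\vv$ be the walk of $\xx_0$. Then $\vv=\psi_t(\xx_t)$, where $\psi_t$ is $\varphi_0\cdots\varphi_{t-1}$ followed by erasing the carriers. The word $\psi_t(a)$ is a palindrome whose length is the value $\ell(a)$ at level $t$.

For distinct letters $a,b$ of one row at level $t$, consider two right-infinite parts of itineraries that begin with $a$ and $b$. Let $\lambda(a,b)$ be the supremum of the lengths of common prefixes of their images under $\psi_t$. By symmetry, it bounds common suffixes as well. We think of $c_{-\beta}$ as standing after the tail of $B_\beta$.

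\begin{lemma}\label{lem:heights}
The following holds at every level.
\begin{enumerate}
\item $\lambda(a,b)\leq h(e)$ for every gap $e$ separating $a$ from $b$ in their row.
\item Suppose that two walks leave a spine letter $s$ towards distinct letters $p$ and $q$. Then the images of the two itineraries agree on at most $\tH(e)$ letters beyond the image of $\tilde s$, for every gap $e$ between $p$ and $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
At level~0 we have $\lambda(a,b)=0$, so Item~1 holds.

\emph{Item 1 implies Item 2.} The letters $p,q$ lie on the side opposite to $s$. In the case of the loop, we regard the second copy of the tip as the end letter of that side. The side consists of the back of some block $B_{-\beta}$ and the front of $B_\beta$. After $\tilde s$, the itinerary continues with $p$ if $p$ is in the former part, and with $c_\beta p$ if it is in the latter.

If $p,q$ are in the same part, Item~1 gives the claim at once. If $p$ is front and $q$ is back, the agreement is at most $\lambda(c_\beta,q)$. This is at most $\tH(e)$ for the gaps from $q$ up to the junction. By (S2), the front gaps have $\tH$ no smaller than the junction has.

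\emph{Item 2 implies Item 1 at the next level.} Identify the row $B'_\beta c_{-\beta}$ with $A_\beta$, the carrier corresponding to $s_{-1}$. If $a\in[s_{k-1},s_k]$, then $\varphi(a)$ begins with $p_k$. The walk continues with $s_{k+1}$ if $a\in[s_k,s_{k+1}]$, and with $a$ otherwise.

Take the largest $k\leq m$ with $a,b\in[s_{k-1},s_k]$. The two continuations $p,q$ are distinct, and the gaps $e$ between them have depth $k$. For these gaps, $\lambda'(a,b)\leq D_k+\tH(e)=h'(e)$. Any other gap $e$ between $a$ and $b$ has a depth greater than $k$. If there is such a gap, then $p$ or $q$ equals $s_{k+1}$, and the outer gap of $s_{k+1}$ gives $\lambda'(a,b)\leq D_{k+1}\leq h'(e)$.
\end{proof}

Fix $\delta\in(0,1)$. An ordinary letter $a$ is \emph{flat} if its slope is at most $\delta\ell(a)$. Both gaps of a flat letter satisfy $h\leq\frac{1+\delta}2\ell(a)$. They also satisfy $\tH\leq\frac{1+\delta}2\tl(a)$, although for a tip we claim this only for the outer gap. By (N1), a flat leaf stays flat.

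\begin{definition}
A round is \emph{admissible} if the following holds in both arcs $A_\beta$.
\begin{enumerate}
\item[(A1)] All spine letters are flat.
\item[(A2)] $\ell(c_\beta)+2\tl(s_{m-1})\leq\delta\,\ell(s_m)$.
\item[(A3)] For each non-flat leaf $y$ of depth $k$, some gap between $y$ and $s_{k-1}$ has $\tH\leq\frac{1+\delta}2\tl(y)$.
\item[(A4)] For each non-flat leaf $y$ of depth $k$ such that $y$ or $s_k$ is front, some gap between $y$ and $s_k$ has $h\leq\frac{1+\delta}2\ell(y)$.
\end{enumerate}
\end{definition}

The next proof follows the standard method of reducing a repetition to a short bispecial factor by desubstitution, cf.~\cite{Ca97}.

\begin{proposition}\label{prop:exp}
Consider a complete sequence of rounds in which both spines of round~$0$ have $m=N\geq2$. If all rounds $t\geq1$ are admissible, then $E(\uu)\leq2+\delta+4/N$. If all but finitely many are admissible, then $E^*(\uu)\leq2+\delta+4/N$.
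\end{proposition}

\begin{proof}
The sequence $\uu$ arises from $\vv=(v_i)$ by inserting $c_+$ into each loop of one tree. Hence $\vv$ is not eventually periodic in either direction. Let $q\geq1$, and let $J$ be a maximal non-empty interval of positions $i$ with $v_i=v_{i+q}$. It is finite. Assuming that all rounds $t\geq1$ are admissible, we show that
\begin{equation}\label{eq:goal}
|J|\leq(1+\delta)q.
\end{equation}

Take the largest $t$ for which some ordinary letter $s$ has two occurrences in $\xx_t$ whose images are $q$ positions apart, the first image lying inside $J$. Such a $t$ exists by \eqref{eq:growth}. Extend these two occurrences in the walk of $\xx_t$ to both sides as long as they agree.

If the common factor has at least two letters, it contains the edge $r_+r_-$ in one of its directions. Indeed, otherwise it lies within an excursion. If its first step is ascending or is the loop, both occurrences are preceded by the parent of the first letter. If not, all steps are descending, and both occurrences are followed by the parent of the last letter. Either way the factor is not maximal. Two cases remain.

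\begin{description}
\item[The common factor is the letter $s$.] For $t=0$ we have $|J|=1$, so let $t\geq1$. Every occurrence of $s$ is adjacent to its parent $g$. Hence $s$ is a spine letter, and the two occurrences are $gsp$ and $p'sg$ in some order, with $p,p'\neq g$.

For a neighbour $x$ of $s$ in the walk, put $\Delta(x)=\frac12(\tl(s)+\tl(x))$. This is the distance in $\vv$ between the centres of the two images. For the loop, put instead $\Delta(s)=\frac12(\ell(s)+\ell(c_\beta))$, which is half of that distance. Following the walk from the first occurrence of $s$ to the second, we see that
$$q\geq\Delta(p)+\Delta(p')\qquad\text{or}\qquad q\geq2\Delta(g).$$
By Lemma~\ref{lem:heights}, $|J|\leq\Gamma(p)+\Gamma(p')$, where $\Gamma(p)$ is $\frac12\tl(s)$ plus the least value of $\tH$ between $p$ and $g$.

As $g$ is flat, $\Gamma(p)\leq(1+\delta)\Delta(g)$. We also have $\Gamma(p)\leq(1+\delta)\Delta(p)$. For a child $p$, this follows from flatness or from (A3). For the loop, it follows from (A2), since $\Gamma(s)\leq\frac12\ell(s)+\ell(c_\beta)+\tl(g)$. The same bounds hold for $p'$, and \eqref{eq:goal} follows.

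\item[The common factor contains the edge joining the roots.] This edge marks two boundaries between letters of $\xx_{t+1}$, at an even distance from each other. Extend the agreement around them in $\xx_{t+1}$ as far as possible. We get occurrences $awb$ and $a'wb'$, in this order, with $a\neq a'$ and $b\neq b'$. By the choice of $t$, the word $w$ is empty or is a single carrier. Let $r=wb\cdots a'$ be the factor from the start of the first $w$ to the start of the second. With lengths taken at level $t+1$ and extended additively to words,
$$q=\ell(r)\qquad\text{and}\qquad|J|\leq\lambda(a,a')+\ell(w)+\lambda(b,b').$$
Note that $\lambda(x,\cdot)\leq\ell(x)$ for every ordinary letter $x$.

Suppose that $w$ is a carrier. Then $a,a',b,b'$ are ordinary. If $|r|\geq4$, we get $|J|\leq q$. Otherwise $b=a'$ and the itinerary contains $awbwb'$. If $b$ is flat, both values of $\lambda$ are at most $\frac{1+\delta}2\ell(b)$. If $b$ is not flat, it is a leaf and $a=b'$ is its parent. One of these two letters is front, and (A4) gives the same bound.

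Suppose that $w$ is empty. If $b$ and $a'$ are ordinary, then $|J|\leq q$. For a carrier, (S3) gives $\lambda(c_\beta,\cdot)\leq\ell(c_\beta)+\eta$, where $\eta$ is the least height in $B_\beta$. Its neighbour $x$ in $r$ belongs to $B_\beta$, so $\lambda(x,\cdot)\leq\ell(x)-\eta$. Thus $x$ makes up for the extra term $\eta$. This works for $|r|=2$, where only one letter of $r$ can be a carrier. It also works for $|r|\geq4$, where the neighbours of $b$ and $a'$ are two further letters of $r$. Again $|J|\leq q$.
\end{description}

This proves \eqref{eq:goal}, so $E(\vv)\leq2+\delta$. If finitely many rounds are not admissible, the estimates above still bound $|J|$ by a constant at the levels concerned. Then $E^*(\vv)\leq2+\delta$.

Finally, occurrences of $c_+$ in $\uu$ are at least $2N$ apart. Let $f$ be a factor of $\uu$ that contains $c_+$, has a period $q$, and satisfies $|f|\geq2q$. Then $q\geq2N$. Erasing $c_+$ gives a factor of $\vv$ with a period at most $q$ and of length at least $|f|(1-\frac1{2N})-1$. If its exponent is at most $2+\delta$, then $|f|/q\leq2+\delta+4/N$. Both statements follow.
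\end{proof}

\section{Waves}\label{sec:waves}

For the rest of the paper, $K\geq100$ is an even integer, $\delta=30/K$, and $M=K^3$.

Many short letters on a spine produce long letters, but they also produce slopes. We make these slopes negligible by choosing a much longer letter as the root. The following states allow this to be repeated.

\begin{definition}
A state is an \emph{$H$-wave} if the following holds.
\begin{enumerate}
\item Carriers have length at most $2H$. Ordinary letters have length at most $3K^2H$ and slope at most $KH$.
\item Each block contains, in this order,
\begin{itemize}
\item a \emph{base} of $3M+1$ consecutive letters of length at most $10H$;
\item a \emph{shoulder} of $M$ consecutive letters with lengths in $[KH,2KH]$;
\item a \emph{summit}, which is one letter with length in $[K^2H,2K^2H]$.
\end{itemize}
\item At least $3M+1$ letters lie between each summit and the next base, and at least $6M+2$ letters separate the two bases on either side.
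\end{enumerate}
The wave is \emph{safe} if, in each block, all non-flat letters precede the base, and some gap after all of them and before the shoulder has $h\leq\frac{1+\delta}2\ell(y)$ for every non-flat letter $y$ of the block.
\end{definition}

\begin{proposition}\label{prop:wave}
From any wave, one can continue by infinitely many rounds so that every ordinary letter lies on a spine infinitely often. All these rounds except possibly the first are admissible. If the wave is safe, the first one is admissible too.
\end{proposition}

\begin{proof}
We describe one round, which turns an $H$-wave into a safe $H'$-wave with $H'=K^2H$. The roots are the summits. The arc $A_\beta$ runs along the orientation from $s_0$, the summit of $B_{-\beta}$, to the summit of $B_\beta$. Divide the base of $B_\beta$ into consecutive parts $Z_1,Z_2,Z_3$ of $M$ letters each, and one last letter.

The shoulder has total length at least $K^2H'$. Choose some of its letters with total length in $[\frac12K^2H',\frac12K^2H'+2KH]$. Call them $s_1,s_3,\dots,s_m$, listed against the orientation. For odd $k$, put $\Sigma_k=\ell(s_1)+\ell(s_3)+\cdots+\ell(s_k)$. Let $j$ be the least odd index with $\Sigma_j\geq\frac12KH'$, so that $1<j<m$. Going along the orientation, choose $s_2,s_4,\dots,s_{j-1}$ in $Z_1$ and $s_{j+1},\dots,s_{m-1}$ in $Z_3$.

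The letters $s_2,s_4,\dots$ are front and have $\tl\leq14H$. The other spine letters are back. Hence
$$\Sigma_k\leq D_k\leq2H'+(1+14/K)\,\Sigma_k\qquad\text{for odd $k$.}$$

\begin{description}
\item[The new state is a wave.] The new base consists of the $3M+1$ letters just before the old one. They have depth~1, so their new lengths are at most $2(2H'+2KH)+3H'+4H\leq10H'$. The new shoulder is $Z_2$, of depth $j$. The new summit is the last letter of the old base, of depth $m$. By (N1) and the bounds on $D_j$ and $D_m$, their lengths lie in $[KH',2KH']$ and $[K^2H',2K^2H']$, respectively.

No new length exceeds $2D_m+3H'+4H\leq3K^2H'$, and the new carriers have length at most $2H'$. By (N1) and (N2), the new head has slope at most $KH'$, and all other letters have slope at most $5KH$. Both bases have shifted by $3M+1$ places, which gives Item~3.

\item[The new wave is safe.] All new ordinary letters have length at least $2H'$, so only the head can be non-flat. The outer gap of $s_2$ precedes $Z_2$, and its new height is at most
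$$14H+D_1\leq(1+\delta)D_0\leq\tfrac{1+\delta}2\,\ell'(s_0).$$

\item[The round is admissible if the old wave is safe.] Condition (A1) is clear, and (A2) follows from $2H+28H=\delta KH$. A non-flat leaf $y$ is a front letter of depth~1. By (S2), the junction before it satisfies (A3). The gap in the definition of safety lies between $y$ and $s_1$, and satisfies (A4).
\end{description}

Repeat this round forever. Any one prescribed letter of the shoulder, or of $Z_1\cup Z_3$, may be included in the spine. Thus a prescribed letter of the base can be put on a spine in the current round or in the next one. The bases sweep around the circle again and again, so we can serve all letters in turn, infinitely often.
\end{proof}

\section{From an initial state to a safe wave}\label{sec:opening}

\subsection*{Round 0}

Place on the circle two spines $q_0,\dots,q_N$ with the same even $N$. For $1\leq k\leq N$, the leaves between $q_{k-2}$ and $q_k$ form the \emph{reserve} $Y_k$. Its size will be specified later. All remaining letters go between a tip and its parent, so every sufficiently large $n$ is allowed.

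Orient the circle so that it runs from each tip $q_N$ directly towards $q_{N-2}$, and let the initial blocks begin at the tips. Then the tips are back letters, as completeness requires. At level~1, each block reads
$$q_0\,Y_2\,q_2\,Y_4\,q_4\cdots Y_N\,q_N\cdots q_3\,Y_3\,q_1\,Y_1.$$
The letters of $Y_k$ have length $2k+1$ and slope~0. The letter $q_k$ has length at least $2k+2$ and slope at most~2. No length exceeds $2N+3$, and the carriers have length~1.

The letters $q_k$ with $k\geq K$ are flat, but the first few are not. The next rounds remove this defect.

\subsection*{Rounds $1,\dots,R$}

Put
$$\omega=2K+2,\quad R=K\omega,\quad U=5^{K+1},\quad G=3^RU,\quad Q=KG,\quad H=25Q,\quad N=K^2H.$$
Give every reserve $6M+2$ letters. This is more than $R$.

In each block we use \emph{tokens} $1,\dots,K+1$. For $k\leq K$, token $k$ stands in round $t$ on the $t$-th letter of $Y_k$, counted from $q_k$. Token $K+1$ stands on the $t$-th letter of $Y_Q$, counted from $q_{Q-2}$. The spine of round $t$ consists of the tokens
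$$\rho,\ \rho+1,\ \dots,\ K+1,\qquad\text{where }\rho=\lceil t/\omega\rceil.$$
In this section we index spine letters by their tokens. Thus $s_\rho$ is the root, $s_{\rho-1}$ is the other root, $s_{K+1}$ is the tip, and $D_k=\tl(s_\rho)+\cdots+\tl(s_k)$.

From one round to the next, each token steps across its outer gap. Round $t$ is \emph{shortening} if $t\equiv1\pmod\omega$, and \emph{waiting} otherwise. In a shortening round, the root lies after the tip in its own block. In a waiting round, it steps from the head of its own block to the tail of the other one. In both cases it is a back letter, so these are indeed rounds.

\begin{lemma}\label{lem:size}
In round $t\leq R$, we have $2\ell(c_\beta)+2D_K\leq3^tU$. Up to level $R+1$, a letter of $Y_j$ with $j\geq Q$ that has not yet carried a token has length in $[2j+1,2j+1+2G]$. Conditions \textup{(A1)} and \textup{(A2)} hold in rounds $1,\dots,R$.
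\end{lemma}

\begin{proof}
We show by induction that, at level $t\leq R$, the unused letters of $Y_k$ with $\rho\leq k\leq K$ have length at most $3^t5^k$, and the carriers have length at most $3^{t-1}5^\rho$. This is true for $t=1$.

Assume it for $t$. Then $\tl\leq\frac65\,3^t5^k$ for the unused letters of $Y_k$, and so $D_k\leq\frac32\,3^t5^k$. For $k>\rho$, those letters that remain unused are children of $s_{k-1}$. Their new length is at most $(\frac65+\frac35)\,3^t5^k$. For $k=\rho$, they are back letters and children of the other root, so their new length is at most $3^{t+1}5^\rho$. The new carriers have the lengths of the roots. This completes the induction, and the first claim follows.

The unused letters of $Y_j$ with $j\geq Q$ are always children of $s_K$, except for the letter that the tip is about to use. They gain at most $3^tU$ in round $t$, hence at most $2G$ in total. Tokens stand on letters of slope~0, which gives (A1). Finally, $\ell(c_\beta)+2\tl(s_K)\leq G=Q/K\leq\delta\,\ell(s_{K+1})$, which is (A2).
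\end{proof}

Let $t_0$ be a shortening round. During rounds $t_0,\dots,t_0+\omega-1$, the children of a root form an arc that only shrinks, since the tokens at its two ends move towards each other.

\begin{lemma}\label{lem:wait}
Every leaf that is a child of a root in round $t_0+\omega-1$ is flat at level $t_0+\omega$.
\end{lemma}

\begin{proof}
Such a letter has not carried a token $k\geq\rho$, because the former positions of these tokens have a greater depth. If it has carried no token, its slope is at most~2. Otherwise it carried a token $k<\rho\leq K$ before round $t_0$, and its slope is at most $3^{t_0}U$ by (N2) and Lemma~\ref{lem:size}. By \eqref{eq:growth}, its length is at least $3^{t_0}9^{K+1}\geq K\,3^{t_0}U$.
\end{proof}

We also need a consequence of (N3). Suppose that a round has consecutive spine letters $s_{k-1},s_k$, that $s_k$ is flat, and that $y\in[s_{k-1},s_k]$. Let $e_{k-1}$ and $e_k$ be the outer gaps of these spine letters. Then $h'(e_{k-1})\leq D_{k-1}$ and $h'(e_k)\leq D_{k-1}+\frac{1+\delta}2\tl(s_k)$. Hence, in the new state,
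\begin{equation}\label{eq:dips}
h'(e_{k-1})\leq\tfrac12\,\ell'(y)\qquad\text{and}\qquad h'(e_k)\leq\tfrac{1+\delta}2\,\ell'(y).
\end{equation}

\begin{lemma}\label{lem:adm}
Rounds $1,\dots,R$ are admissible.
\end{lemma}

\begin{proof}
It remains to check (A3) and (A4). Let $y$ be a non-flat leaf with parent $s_k$ in round $t$. For $t=1$ we have $k\leq K$, because the children of the tip are then flat. Denote by $\check s_i$ the spine letters of round $t-1$, with $\check s_i=q_i$ if $t=1$.

\begin{description}
\item[The parent is not the root, or the round is shortening.] We claim that $y\in[\check s_{k-1},\check s_k]$. If $k>\rho$, this is immediate from the way the tokens move. If $k=\rho$, the children of $s_\rho$ outside this arc lie at the end of the other block. They are flat by Lemma~\ref{lem:wait}, or belong to $Y_1$ if $t=1$. So the claim holds.

Apply \eqref{eq:dips} to round $t-1$. The outer gap of $\check s_k$ lies between $y$ and $s_k$, and gives (A4). The outer gap of $\check s_{k-1}$ lies between $y$ and $s_{k-1}$. This gap and $y$ are both front or both back in the same block, so it gives (A3).

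\item[The parent is the root and the round is waiting.] Both $y$ and the root are back letters, so (A4) is void. Let $t_0$ be the last shortening round. The letter $y$ was a non-flat child of the root in round $t_0$ too. By the previous case, it was then a front letter, and the junction $e$ before it had $\tH(e)\leq\frac12\tl(y)$.

The other root moves within its reserve, which lies beyond $e$. Hence $e$ stays between $y$ and the other root. In the waiting rounds, $e$ and $y$ are back, and in every round $h(e)$ and $\frac12\ell(y)$ grow by the same amount. Thus $e$ gives (A3).\qedhere
\end{description}
\end{proof}

\begin{proposition}\label{prop:open}
The state of level $R+1$ is a safe $H$-wave.
\end{proposition}

\begin{proof}
The spines of round $R$ consist of $s_K$ and $s_{K+1}$. Each new block begins with the arc $[s_K,s_{K+1}]$ and continues with children of the root. These are flat by Lemma~\ref{lem:wait}. They include $Y_{Q+2},Y_{Q+4},\dots,Y_N$ in this order, followed by $Y_{N-1}$.

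Take the base in $Y_{Q+2}$. Take the shoulder and the summit in the first reserves $Y_j$ with even $j$ for which $2j+1\geq KH$ and $2j+1\geq K^2H$, respectively. Their lengths are as required by Lemma~\ref{lem:size}. The reserve $Y_{N-1}$ provides the separation in Item~3.

In each of the rounds, $\tl(s_{K+1})\leq3Q$ and $2\ell(c_\beta)+2D_{K+1}\leq7Q$. So the greatest length grows by at most $7Q$ per round, and ends below $2N+3+7QR\leq3K^2H$. By (N2), all slopes are at most $7Q\leq KH$. The carriers have length at most $G\leq2H$. Finally, by \eqref{eq:dips}, the outer gap of the last tip shows that the wave is safe.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{description}
\item[The repetition threshold.] The construction of Section~\ref{sec:opening} works for every $n\geq2\bigl(N+1+N(6M+2)\bigr)$, where $N=25K^3\,3^{2K^2+2K}\,5^{K+1}$. This bound is less than $e^{3K^2}$. Perform rounds $0,\dots,R$ and continue as in Proposition~\ref{prop:wave}. The resulting sequence of rounds is complete. By Lemma~\ref{lem:adm} and Propositions~\ref{prop:open} and~\ref{prop:wave}, all rounds $t\geq1$ are admissible. Propositions~\ref{prop:iet} and~\ref{prop:exp}, with $d=n+1$, give
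$$\RT(\I_d)\leq2+\frac{31}{K}\qquad\text{for all }d>e^{3K^2}+1.$$

\item[The asymptotic repetition threshold.] Perform round~0 with $N=K^2$. Choose even indices $i<j\leq N$ with $K\leq2i+1\leq2K$ and $K^2\leq2j+1\leq2K^2$. Give $6M+2$ letters to each of $Y_1,Y_2,Y_i,Y_j$ and leave the other reserves empty. This is possible for every $n\geq49K^3$.

The state of level~1 is a $1$-wave, with the base in $Y_2$, the shoulder in $Y_i$, and the summit in $Y_j$. By Proposition~\ref{prop:wave}, it has a complete continuation in which all rounds $t\geq2$ are admissible. Propositions~\ref{prop:iet} and~\ref{prop:exp} give
$$\RT^*(\I_d)\leq2+\frac{31}{K}\qquad\text{for all }d>49K^3.$$
\end{description}

In each case, take the largest even $K$ allowed by $d$. This yields the two upper bounds, and \eqref{eq:lower} then gives the limits.\qed

\section{Comments and open problems}\label{sec:comments}

Theorem~\ref{thm:main} determines the limit of the thresholds, but not their values for a fixed $d\geq3$. Our bounds are meaningful only for large $d$. They do not improve the estimate $\RT(\mathcal C_d)\leq2+O(1/d)$, which follows from~\cite{DP25} for the larger class of all rich sequences. What they show is that exponents close to~2 already occur among codings of regular interval exchanges.

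The difference between our two rates comes entirely from Section~\ref{sec:opening}. There, lengths grow exponentially during about $2K^2$ rounds, and the tip must be much longer than the other spine letters from the start. We do not know whether this cost is necessary. In particular, we leave two questions open.
\begin{enumerate}
\item Is $\RT(\I_d)\leq2+d^{-c}$ for some $c>0$ and all large $d$?
\item Is $\RT^*(\I_d)\geq2+d^{-c}$ for some $c>0$ and all large $d$?
\end{enumerate}

\end{document}
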